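\documentclass[10pt,a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\NG}{\mathcal N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{exmp}{Example}

\let\phi=\varphi

\begin{document}

\title[Conformally immersed spacetimes]{Conformally immersed spacetimes, causal simplicity and the space of null geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spacetime of dimension at least three with an open conformal immersion into a globally hyperbolic spacetime is proved to be causally simple if and only if its space of null geodesics is Hausdorff. Both properties are local over the target, and no regularity of the boundary is needed. For the ``only if'' part a strongly causal target with Hausdorff space of null geodesics suffices. Without the immersion the ``if'' part fails: an explicit pp-wave disproves a conjecture of Bautista, Ibort, Lafuente and Low.
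\end{abstract}
\maketitle

\section{Introduction}

The future pointing null geodesics of a strongly causal spacetime $(M,g)$, taken up to parametrisation, form a space $\NG_g$ with a smooth structure and a contact structure. Low \cite{Low89,Low90} showed that $\NG_g$ is Hausdorff for globally hyperbolic spacetimes, and that in general the Hausdorff property amounts to null pseudoconvexity. If one looks for a causality condition that characterises it, the natural candidate is causal simplicity. There are two implications to examine.

Hedicke and Suhr \cite[Theorem 2.5]{HS} proved that causal simplicity implies the Hausdorff property if $(M,g)$ has an open conformal embedding into a globally hyperbolic spacetime. They also showed that this is false without the embedding \cite[Theorem 2.7]{HS}.

In the other direction Bautista, Ibort, Lafuente and Low \cite{BILL} conjectured that every strongly causal, null pseudoconvex spacetime is causally simple. A stronger statement, about maximal null pseudoconvexity, was claimed in \cite{VPE19} and refuted by Hedicke, Minguzzi, Schinnerl, Steinbauer and Suhr \cite{HMSSS}. Their example does not decide the conjecture itself. They also proved a Riemannian counterpart of the stronger statement for open subsets of complete manifolds. For dimension two see \cite{VPE21}.

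The result closest to the present one is due to Herrera and S\'anchez \cite{HeSa}. They consider the interior of a globally hyperbolic spacetime with smooth timelike boundary. For it they prove that causal simplicity and the Hausdorff property are equivalent, by relating both to the second fundamental form of the boundary. Such an interior is an open subset of a globally hyperbolic spacetime \cite{AFS}. Their theorem also covers Finsler spacetimes, which are not treated here.

This article proves the equivalence, in dimension at least three, for \emph{all} open subsets of globally hyperbolic spacetimes, and more generally for all open conformal immersions into them (Theorem \ref{main}). Both conditions turn out to be local over the target, much like pseudoconvexity in the Levi problem of complex analysis. The implication of Hedicke and Suhr is obtained for every strongly causal target with Hausdorff space of null geodesics. As a consequence the conjecture of \cite{BILL} holds for conformally flat spacetimes (Corollary \ref{cor}). In general, however, it is false in every dimension $n\ge3$ (Theorem \ref{counter}). So neither implication survives if the immersion is dropped.

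The step from local to global applies Bony's invariance theorem \cite{Bony}, a tool from the theory of degenerate elliptic equations, to the contact distribution. The converse combines Fermat's principle with a continuity argument for families of geodesics, of a kind already used in \cite[Lemma 3.3]{HS} and \cite[Section 2]{HMSSS}. The counterexample is a perturbed plane wave. Plane waves are known to be causally continuous without being causally simple \cite{EE}, but their null geodesics refocus \cite{Penrose}, which destroys the Hausdorff property. The perturbation removes this effect.

\section{Results}\label{results}

Spacetimes are smooth, connected and time-oriented, and causal curves are future pointing. Write $J^+_g$, $I^+_g$ and $E^+_g=J^+_g\setminus I^+_g$ for the causal, chronological and horismos relations. A spacetime is \emph{causally simple} if it is causal and $J^+_g$ is closed. The second condition holds if and only if all sets $J^\pm_g(p)$ are closed. For this and other standard facts of causality theory see \cite{BEE,Min19,MS}.

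A \emph{null segment} is an affinely parametrised future pointing null geodesic on a compact interval. Null segments $\eta_k\colon[a,b]\to M$ \emph{converge} to a null segment $\eta\colon[a,b]\to M$ if $\dot\eta_k(a)\to\dot\eta(a)$. The convergence is then uniform with all derivatives. The space $\NG_g$ is the quotient of the manifold $\mathcal LM$ of future pointing null vectors by the geodesic flow and by positive rescaling. A spacetime is \emph{null} (resp.\ \emph{causally}) \emph{pseudoconvex} if for each compact set $K$ the null (resp.\ causal) geodesic segments with endpoints in $K$ lie in a common compact set.

\begin{theorem}[{\cite{Low90}, \cite[Section 2]{HMSSS}}]\label{low}
For a strongly causal spacetime $(M,g)$ the Hausdorff property of $\NG_g$ is equivalent to null pseudoconvexity, and also to the following condition.
\begin{enumerate}
\item[\rm(L)] Every sequence of null segments $[0,1]\to M$ whose endpoints converge to two distinct points has a convergent subsequence.
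\end{enumerate}
\end{theorem}

An \emph{open conformal immersion} $\Phi\colon(M,g)\to(N,h)$ is a local diffeomorphism with $\Phi^*h=e^fg$ for some function $f$. It need not be injective.

\begin{theorem}\label{main}
Let $\Phi\colon(M,g)\to(N,h)$ be an open conformal immersion of spacetimes of dimension $n\ge3$. If $(N,h)$ is globally hyperbolic, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $(M,g)$ is causally simple.
\item Every point of $N$ has an open neighbourhood $U$ such that all connected components of $\Phi^{-1}(U)$ are causally simple.
\item $E^+_g$ is closed.
\item $\NG_g$ is Hausdorff.
\end{enumerate}
If $(N,h)$ is only assumed to be strongly causal with $\NG_h$ Hausdorff, then still
$$\mathrm{(a)}\Rightarrow\mathrm{(b)}\Leftrightarrow\mathrm{(c)}\Leftrightarrow\mathrm{(d)}.$$
\end{theorem}

Under (d) the space $\NG_g$ is a smooth contact manifold \cite[Proposition 2.1]{HS}. The theorem of Hedicke and Suhr is the implication (a)$\Rightarrow$(d) for injective $\Phi$ and globally hyperbolic $N$.

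All conditions in Theorem \ref{main} are conformally invariant. From now on it is therefore assumed that $g=\Phi^*h$ and that $\Phi$ preserves the time orientation. The proof goes through the following notion.

\begin{definition}
The map $\Phi$ is \emph{null convex} if a sequence of null segments $\eta_k\colon[a,b]\to M$ converges whenever its endpoints converge in $M$ and $\Phi\circ\eta_k$ converges to a null segment $\gamma$ of $N$. It is \emph{locally null convex} if every point of $N$ has a neighbourhood $U$ such that this holds whenever $\gamma\subset U$.
\end{definition}

In this situation $\eta_k$ converges if and only if $\gamma$ has a lift to $M$ starting at $\lim\eta_k(a)$. In particular covering maps are null convex. For an open subset $M\subset N$, null convexity says that a limit of null segments of $M$ lies in $M$ as soon as its endpoints do.

\begin{prop}\label{elem}
Let $(N,h)$ be strongly causal.
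\begin{enumerate}[\rm(i)]
\item $(M,g)$ is strongly causal. If $(p,q)\in\overline{J^+_g}$ and $\Phi(p)=\Phi(q)$, then $p=q$.
\item Each of the conditions {\rm(b)} and {\rm(c)} implies that $\Phi$ is locally null convex.
\item If $\NG_h$ is Hausdorff, then $\Phi$ is null convex if and only if $\NG_g$ is Hausdorff.
\end{enumerate}
\end{prop}

The substance of the theorem lies in the next two statements. The first needs no causality assumption.

\begin{prop}\label{locglob}
If $n\ge3$ and $\Phi$ is locally null convex, then $\Phi$ is null convex.
\end{prop}

\begin{prop}\label{converse}
If $(N,h)$ is globally hyperbolic and $\Phi$ is null convex, then $(M,g)$ is causally simple.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(N,h)$ be strongly causal with $\NG_h$ Hausdorff. This includes the globally hyperbolic case. For (a)$\Rightarrow$(b) take $U=N$. By Propositions \ref{elem} and \ref{locglob} each of (b) and (c) implies (d).

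Assume (d). By (L) a limit of pairs in $E^+_g$ lies in $J^+_g$. It does not lie in the open set $I^+_g$, so (c) holds (this is \cite[Proposition 2.2]{HS}). Moreover $\Phi$ is null convex by Proposition \ref{elem}. Every point of $N$ has an open neighbourhood $U$ which is a globally hyperbolic spacetime in its own right \cite{MS}. The restriction of $\Phi$ to a component of $\Phi^{-1}(U)$ is a null convex map into $U$, so Proposition \ref{converse} gives (b). If $N$ is globally hyperbolic one can take $U=N$, which gives (a).
\end{proof}

\begin{remark}
The Hausdorff property of $\NG_h$ cannot be omitted from the second part of Theorem \ref{main}: take for $\Phi$ the identity of the spacetime in \cite[Theorem 2.7]{HS}. What remains true for every strongly causal target is that causal simplicity of $M$ makes $\Phi$ null convex. Whether strong causality of the target is needed for this last statement is left open.
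\end{remark}

\begin{exmp}
The assumption $n\ge3$, which is also made in the main lemmas of \cite{HS}, is necessary for locality. Let $N=\R^2$ with $h=-du\,dv$, and let $M=N\setminus([0,1]\times[0,\infty))$. If $U$ is an open coordinate square of side length less than $1$, the causal relation of $M\cap U$ is the restriction of the product order. Hence (b) holds. The null segments $[-1,2]\times\{-1/k\}$ show that (a), (c) and (d) fail.
\end{exmp}

Causal simplicity does not in general pass to covering spacetimes \cite{MC}. Part (1) of the following corollary gives a class in which it does. Part (3) is the higher dimensional version of \cite[Proposition 2.4]{HS}.

\begin{cor}\label{cor}
Let $(M,g)$ be a spacetime of dimension $n\ge3$.
\begin{enumerate}[\rm(1)]
\item If $(M,g)$ is causally simple and has an open conformal immersion into a globally hyperbolic spacetime, then all its coverings are causally simple.
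\item Suppose that some covering of $(M,g)$ has an open conformal immersion into a globally hyperbolic spacetime, as is the case if $g$ is conformally flat. If $(M,g)$ is strongly causal and $\NG_g$ is Hausdorff, then $(M,g)$ is causally simple.
\item If $(M,g)$ is conformally flat and simply connected, it is causally simple if and only if $\NG_g$ is Hausdorff.
\end{enumerate}
\end{cor}

It is natural to ask whether (d)$\Rightarrow$(a) holds for every strongly causal spacetime. By Theorem \ref{low} this is the conjecture of \cite{BILL}. It fails even for causally continuous spacetimes, which form the level of the causal hierarchy directly below causal simplicity.

For $n\ge3$ use coordinates $(u,v,x)\in\R\times\R\times\R^{n-2}$ and put
\begin{equation}\label{wave}
g=-2\,du\,dv-V(x)\,du^2+|dx|^2,\qquad V(x)=1+|x|^2-(1+|x|^2)^{3/4}.
\end{equation}

\begin{theorem}\label{counter}
The spacetime $(\R^n,g)$ is geodesically complete, causally continuous and causally pseudoconvex. In particular $\NG_g$ is Hausdorff. It is not causally simple.
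\end{theorem}

Taking $\Phi=\mathrm{id}$, one sees that (d)$\Rightarrow$(a) fails under the weaker assumption on the target in Theorem \ref{main}.

\section{Proofs}

\subsection{Proof of Proposition \ref{elem}}

(i) Let $B$ be an open neighbourhood of $p\in M$ on which $\Phi$ is injective. Choose a causally convex open neighbourhood $U\subset\Phi(B)$ of $\Phi(p)$ and put $B'=B\cap\Phi^{-1}(U)$. A causal curve which starts in $B'$ and ends in $\Phi^{-1}(U)$ projects into $U$. By uniqueness of lifts it lies in $B'$. Thus $B'$ is causally convex. If $(p,q)\in\overline{J^+_g}$ and $\Phi(q)=\Phi(p)$, it also follows that $q\in\overline B$. Since $B$ can be taken arbitrarily small, both claims follow.

(ii) Causally simple spacetimes have closed horismos. Under either assumption a given point of $N$ therefore has an open neighbourhood $U_0$ such that every component of $\Phi^{-1}(U_0)$ has closed horismos. Choose a causally convex open neighbourhood $U$ of the point which lies in a convex open subset of $U_0$. Up to parametrisation, a null segment in $U$ is then the only causal curve of $N$ between its endpoints.

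Let $\eta_k$ be null segments with endpoints converging to $p$ and $q$, and let $\Phi\circ\eta_k\to\gamma\subset U$. Let $M_0$ be the component of $\Phi^{-1}(U_0)$ containing $p$. For large $k$ the segment $\eta_k$ lies in $M_0$, and hence $q\in M_0$. No timelike curve joins the endpoints of $\eta_k$, since it would project to a timelike curve joining those of $\Phi\circ\eta_k\subset U$. As the horismos of $M_0$ is closed, there is a causal curve from $p$ to $q$. Its projection is a reparametrisation of $\gamma$. So $\gamma$ has a lift starting at $p$.

(iii) Apply Theorem \ref{low} to $M$ and to $N$. Let $\Phi$ be null convex, and let $\eta_k$ be null segments whose endpoints converge to $p\neq q$. By (i) one has $\Phi(p)\neq\Phi(q)$. So a subsequence of $\Phi\circ\eta_k$ converges, and the same subsequence of $\eta_k$ converges by null convexity. Thus $M$ satisfies (L).

Conversely assume (L) for $M$. Suppose that the endpoints of $\eta_k$ converge and that $\Phi\circ\eta_k\to\gamma$. The endpoints of $\gamma$ are distinct because $N$ is causal. Hence a subsequence of $\eta_k$ converges, and its limit is the required lift of $\gamma$. \qed

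\subsection{Proof of Proposition \ref{locglob}}

Let $\eta_k\colon[0,1]\to M$ be null segments with $\Phi\circ\eta_k\to\gamma$ and $\eta_k(i)\to p_i$ for $i=0,1$. Choose open neighbourhoods $B_i$ of $p_i$ on which $\Phi$ is injective. For $z\in\mathcal LN$ let $\gamma_z$ be the geodesic with $\dot\gamma_z(0)=z$. Consider the open set of those $z$ for which $\gamma_z$ is defined on $[0,1]$ and $\gamma_z(i)\in\Phi(B_i)$ for $i=0,1$. Let $Z$ be its component containing $\dot\gamma(0)$, and put
$$O:=\{z\in Z\mid\gamma_z|_{[0,1]}\text{ has a lift $\eta_z$ with }\eta_z(0)\in B_0,\ \eta_z(1)\in B_1\}.$$
The lift $\eta_z$ is unique and is a geodesic. Hence $O$ is open and $\eta_z(t)$ is continuous on $O\times[0,1]$. The set $O$ is not empty, since it contains the initial vector of $\Phi\circ\eta_k$ for large $k$. It suffices to show that $O=Z$.

Identify $T_zZ$ with the space of Jacobi fields $J$ along $\gamma_z$ with $h(J',\dot\gamma_z)=0$. For these $h(J,\dot\gamma_z)$ is constant, and $\theta(J):=h(J(0),z)$ is the canonical $1$-form. Put $D:=\ker\theta$. Thus $D_z$ is the $(2n-2)$-dimensional space of Jacobi fields orthogonal to $\dot\gamma_z$. The distribution $D$ is the pullback of the contact structure on the space of null geodesics, wherever the latter is defined.

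For $t\in[0,1]$ the map $e_t\colon Z\to N$, $z\mapsto\gamma_z(t)$, is a submersion, being the geodesic flow followed by the projection $\mathcal LN\to N$. The kernel of its differential at $z$ is
$$K_t:=\{J\in T_zZ\mid J(t)=0\}\subset D_z,\qquad\dim K_t=n-1.$$

\begin{lemma}\label{touch}
Let $z\in Z$, and let $\phi$ be a smooth function near $z$ with $\phi(z)=0$ and $\{\phi<0\}\subset O$. If $d\phi_z$ does not vanish on $D_z$, then $z\in O$.
\end{lemma}

\begin{proof}
Short pieces of $\gamma_z$ contain no pair of conjugate points. So there is $\delta>0$ such that $K_t\cap K_{t'}=0$, and hence $D_z=K_t\oplus K_{t'}$, whenever $0<|t-t'|<\delta$. It follows that $d\phi_z$ vanishes on $K_t$ for only finitely many $t\in[0,1]$.

Choose $y_k\to z$ with $\phi(y_k)<0$. The claim is that $\eta_{y_k}(t)$ converges in $M$ whenever $d\phi_z|_{K_t}\neq0$. For such $t$ the map $(e_t,\phi)$ is a submersion at $z$. A neighbourhood of $z$ can therefore be written as $W\times(-\epsilon,\epsilon)\times Q$, where $W$ is a neighbourhood of $\gamma_z(t)$, $Q$ is a ball, and $e_t$, $\phi$ are the first two projections. The map $y\mapsto\eta_y(t)$ is continuous on $W\times(-\epsilon,0)\times Q\subset O$. It sends the connected set $\{x\}\times(-\epsilon,0)\times Q$ into the discrete set $\Phi^{-1}(x)$. Hence $\eta_y(t)=\sigma(e_t(y))$ for a continuous map $\sigma\colon W\to M$, and $\eta_{y_k}(t)\to\sigma(\gamma_z(t))$. This proves the claim.

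For $i=0,1$ the points $\eta_{y_k}(i)$ converge to $(\Phi|_{B_i})^{-1}(\gamma_z(i))$. One can thus choose $0=t_0<\dots<t_m=1$ such that $\eta_{y_k}(t_j)$ converges for every $j$, and such that every $\gamma_z([t_{j},t_{j+1}])$ lies in a neighbourhood as in the definition of local null convexity. Then $\eta_{y_k}$ converges on each interval $[t_j,t_{j+1}]$. The limits fit together to a lift of $\gamma_z$ from $B_0$ to $B_1$.
\end{proof}

Since $n\ge3$, there is a unit spacelike vector $e$ orthogonal to a given $z\in Z$. Define $J_1,J_2\in D_z$ by $J_1(0)=0$, $J_1'(0)=e$ and $J_2(0)=e$, $J_2'(0)=0$. Then
$$d\theta(J_1,J_2)=h(J_1'(0),J_2(0))-h(J_1(0),J_2'(0))=1.$$
As $D$ has codimension one, this gives $D+[D,D]=TZ$.

Let $F:=Z\setminus O$. Suppose that $z\in F$ and that $\phi$ is smooth near $z$ with $\phi(z)=0$ and $\phi\ge0$ on $F$. Lemma \ref{touch} shows that $d\phi_z$ vanishes on $D_z$. By Corollary \ref{bonychow} the closed set $F$ is empty or equal to $Z$. Since $O\neq\emptyset$, it is empty. \qed

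\subsection{Proof of Proposition \ref{converse}}

\begin{lemma}\label{cont}
Let $\Phi$ be null convex, and let $\gamma_s\colon[0,1]\to N$ be null segments depending continuously on $s$ in an interval. Let $\alpha$ and $\omega$ be continuous lifts of the paths $s\mapsto\gamma_s(0)$ and $s\mapsto\gamma_s(1)$. If for one $s$ the segment $\gamma_s$ lifts to a segment from $\alpha(s)$ to $\omega(s)$, then this is true for all $s$.
\end{lemma}

\begin{proof}
The set of such $s$ is open, because geodesics depend continuously on their initial vectors and $\Phi$ is locally injective. It is closed by null convexity.
\end{proof}

By Proposition \ref{elem} the spacetime $M$ is causal. By time reversal it is enough to show that $J^+_g(p)$ is closed for each $p$. Let
$$q\in\overline{J^+_g(p)}\setminus I^+_g(p),\qquad q\neq p.$$
A null segment from $p$ to $q$ will be constructed, working backwards from $q$.

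\smallskip\noindent\emph{Step 1: A limit curve.}
Choose causal curves $c_k$ from $p$ to points $q_k\to q$. One has $\Phi(p)\neq\Phi(q)$ by Proposition \ref{elem}. Parametrise $c_k$ on $[0,1]$ so that a fixed smooth temporal function of $N$ is affine along $\Phi\circ c_k$. By global hyperbolicity the curves $\Phi\circ c_k$ lie in a compact set and are uniformly Lipschitz. After passing to a subsequence they converge uniformly to a Lipschitz causal curve $c\colon[0,1]\to N$ from $\Phi(p)$ to $\Phi(q)$.

Let $B$ be an open neighbourhood of $q$ on which $\Phi$ is injective, and put $\iota:=(\Phi|_B)^{-1}$. Fix $s_0\in(0,1)$ with $c([s_0,1])\subset\Phi(B)$. On $[s_0,1]$ the curves $c_k$ converge to $\iota\circ c$, so $\iota(c(s_0))\in\overline{J^+_g(p)}$. Since $q\notin I^+_g(p)$, the point $\iota(c(s_0))$ is not in $I^-_g(q)$. Hence $c|_{[s_0,1]}$ is a null pregeodesic. Let $\gamma$ be the inextendible null geodesic of $N$ containing it, with $\gamma(0)=\Phi(q)$ and $\gamma(r_0)=c(s_0)$, $r_0<0$. Again because $q\notin I^+_g(p)$,
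\begin{equation}\label{noearlier}
J^+_g(p)\cap I^-_g\big(\iota(\gamma(r))\big)=\emptyset\qquad\text{for all }r\in[r_0,0].
\end{equation}

Write $\gamma_{\rho,r}$ for $\gamma|_{[\rho,r]}$, affinely reparametrised on $[0,1]$. Call $s\in[0,s_0]$ \emph{admissible} if the following two conditions hold.
\begin{enumerate}
\item[(A1)] $c|_{[s,1]}$ is a reparametrisation of $\gamma|_{[\rho(s),0]}$ for some $\rho(s)$.
\item[(A2)] For some $r\in(r_0,0]$ and all large $k$ there are null segments $\eta_k$ in $M$ which start at $c_k(s)$, end in $B$, and satisfy $\Phi\circ\eta_k\to\gamma_{\rho(s),r}$.
\end{enumerate}
If (A2) holds for one $r\in(r_0,0]$, it holds for all of them, since the $\eta_k$ can be shortened or prolonged inside $B$. The parameter $s_0$ is admissible, with segments $\eta_k$ contained in $B$. It suffices to prove that $0$ is admissible. Indeed, for $s=0$ and $r=0$ the segments $\eta_k$ start at $p$ and their endpoints tend to $q$. By null convexity they converge to a null segment from $p$ to $q$.

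Let $s_*$ be the infimum of the admissible parameters. An inextendible geodesic has no endpoint, so (A1) also holds for $s_*$. Put $r_*:=\rho(s_*)$ and $x_*:=c(s_*)=\gamma(r_*)$.

\smallskip\noindent\emph{Step 2: An arrival time function near $x_*$.}
The points conjugate to $x_*$ along the null geodesic $\gamma$ are isolated \cite[Chapter 10]{BEE}. Fix $r\in(r_0,0)$ such that $\gamma(r)$ is not one of them. Choose a smooth future pointing timelike curve $\sigma\colon(-1,1)\to B$ with $\sigma(0)=\iota(\gamma(r))$.

The map $TN\ni w\mapsto(x,\exp_xw)$, where $x$ is the base point of $w$, is a local diffeomorphism at $w_*:=(r-r_*)\dot\gamma(r_*)$. For $(x,\tau)$ near $(x_*,0)$ there is therefore a unique $w(x,\tau)\in T_xN$ near $w_*$ with $\exp_xw(x,\tau)=\Phi(\sigma(\tau))$, and it depends smoothly on $(x,\tau)$. Put $\ell:=\frac12h(w,w)$, and let $w_1$ be the final velocity of $t\mapsto\exp_x(tw)$, $t\in[0,1]$. The first variation formula gives
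$$d_x\ell=-h(w,\cdot),\qquad\partial_\tau\ell=h(w_1,d\Phi(\dot\sigma)).$$
At $(x_*,0)$ one has $\ell=0$ and $\partial_\tau\ell<0$. So there is a smooth function $T$ on a neighbourhood $W$ of $x_*$ with $T(x_*)=0$ and $\ell(x,T(x))=0$. The vector field $X(x):=w(x,T(x))$ is null and future pointing, and
\begin{equation}\label{dT}
dT=-\lambda\,h(X,\cdot)\qquad\text{with }\lambda>0.
\end{equation}
The null segment $\beta_x(t):=\exp_x(tX(x))$, $t\in[0,1]$, runs from $x$ to $\Phi(\sigma(T(x)))$.

For $\rho$ near $r_*$ uniqueness gives $w(\gamma(\rho),0)=(r-\rho)\dot\gamma(\rho)$, and therefore
\begin{equation}\label{ongamma}
T(\gamma(\rho))=0,\qquad\beta_{\gamma(\rho)}=\gamma_{\rho,r}.
\end{equation}
By strong causality one can shrink $W$ so that \eqref{ongamma} holds whenever $\gamma(\rho)\in W$. In particular $\gamma$ is tangent to $X$ in $W$.

\smallskip\noindent\emph{Step 3: Passing $s_*$.}
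Choose an admissible $s\ge s_*$ and a parameter $s'\in[0,s_*]$ with $c([s',s])\subset W$, where $s'<s_*$ unless $s_*=0$. It will be shown that $s'$ is admissible. This forces $s_*=s'=0$ and completes the proof. For large $k$ the points $x_k(t):=\Phi(c_k(t))$, $t\in[s',s]$, lie in $W$.

Let $\eta_k$ be as in (A2) for $s$ and the fixed $r$. The segments $\Phi\circ\eta_k$ and $\beta_{x_k(s)}$ start at the same point, and both converge to $\gamma_{\rho(s),r}$. Join their initial vectors by a path in the null cone at $x_k(s)$ whose diameter tends to $0$. For large $k$ all null segments of the resulting family end in $\Phi(B)$. By Lemma \ref{cont}, $\beta_{x_k(s)}$ lifts to a segment from $c_k(s)$ to $\sigma(T(x_k(s)))$.

Now apply Lemma \ref{cont} to the family $\beta_{x_k(t)}$, $t\in[s',s]$, with $\alpha(t)=c_k(t)$ and $\omega(t)=\sigma(T(x_k(t)))$. One obtains a lift $\eta_k'$ of $\beta_{x_k(s')}$ from $c_k(s')$ to $\sigma(T(x_k(s')))$. The last point thus lies in $J^+_g(p)$, and \eqref{noearlier} implies $T(x_k(s'))\ge0$. In the limit,
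$$T(c(s'))\ge0=T(c(s_*)).$$
By \eqref{dT} the function $T\circ c$ is non-decreasing. So it is constant on $[s',s_*]$, and there $h(X,\dot c)=0$ almost everywhere. A causal vector orthogonal to the null vector $X$ is a multiple of $X$. Hence $c|_{[s',s_*]}$ is a reparametrised integral curve of $X$ ending at $x_*$, that is, a piece of $\gamma$. This is (A1) for $s'$. Finally $\Phi\circ\eta_k'\to\beta_{c(s')}=\gamma_{\rho(s'),r}$ by \eqref{ongamma}, which is (A2). \qed

\subsection{Proof of Corollary \ref{cor}}

Covering maps are null convex. By Proposition \ref{elem}, every covering of a strongly causal spacetime with Hausdorff space of null geodesics therefore has the same two properties. Together with Theorem \ref{main} this proves (1).

By Liouville's theorem a simply connected conformally flat spacetime of dimension $n\ge3$ has a developing map, see e.g.\ \cite{Rossi}. This is an open conformal immersion into the globally hyperbolic spacetime $(\R\times S^{n-1},-dt^2+g_{S^{n-1}})$. Thus (3) follows from Theorem \ref{main}, and conformally flat spacetimes satisfy the first assumption of (2).

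In (2) the given covering $(\tilde M,\tilde g)$ is causally simple, by the first paragraph and Theorem \ref{main}. Let $q\in\overline{J^+_g(p)}\setminus I^+_g(p)$, $q\neq p$, and let $\sigma$ be a future pointing timelike curve with $\sigma(0)=q$. Then $\sigma(1/k)\in I^+_g(p)$. Fix a lift $\tilde p$ of $p$ and choose lifts $\tilde\sigma_k$ of $\sigma$ with $\tilde\sigma_k(1/k)\in I^+_{\tilde g}(\tilde p)$. Since $\tilde\sigma_k(0)\notin I^+_{\tilde g}(\tilde p)$, there is $\tau_k\in[0,1/k)$ with
$$\tilde\sigma_k(\tau_k)\in\partial I^+_{\tilde g}(\tilde p)=E^+_{\tilde g}(\tilde p).$$
For large $k$ this yields a null segment in $M$ from $p$ to $\sigma(\tau_k)$. By (L) one gets $q\in J^+_g(p)$. The sets $J^-_g(p)$ are treated in the same way. \qed

\section{Proof of Theorem \ref{counter}}

Write $m:=1+|x|^2$, so that $V=m-m^{3/4}$ and $0\le V\le|x|^2$. The time orientation of \eqref{wave} is given by the timelike vector field $\partial_u+\partial_v$. On future pointing causal vectors $du\ge0$, with equality only on multiples of $\partial_v$. A curve parametrised by $u$ is causal if and only if
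\begin{equation}\label{causal}
2\dot v\ge|\dot x|^2-V(x),
\end{equation}
and timelike if and only if the inequality is strict. Thus $v$ measures the action of the mechanical system with potential $V/2$. This is Eisenhart's correspondence, whose relation to causal simplicity is studied in \cite{Min07}. The geodesic equations are
\begin{equation}\label{geod}
\dot u=\mathrm{const},\qquad\dot v+V\dot u=\mathrm{const},\qquad\ddot x=-\tfrac12\dot u^2\,\nabla V(x).
\end{equation}

\begin{lemma}\label{cc}
The spacetime is geodesically complete and causally continuous.
\end{lemma}

\begin{proof}
By \eqref{geod} the quantity $|\dot x|^2+V\dot u^2$ is constant along geodesics. Since $V\ge0$, all solutions exist on $\R$.

Consider $\tau:=2u+\arctan(v/m)$; functions of this type are used for plane waves in \cite{HRR}. With $\Delta:=m^2+v^2$ one has
\begin{align*}
g^*(d\tau,d\tau)&=-2\,\partial_u\tau\,\partial_v\tau+V(\partial_v\tau)^2+|\nabla_x\tau|^2\\
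&=\Delta^{-2}\big(-4m\Delta+Vm^2+4v^2|x|^2\big)\le-3m^3\Delta^{-2}<0.
\end{align*}
So the spacetime is stably causal. The field $\partial_u+\partial_v$ is a complete timelike Killing field, so the spacetime is reflecting \cite[Theorem 4.10]{Min19}. Together these properties give causal continuity.
\end{proof}

\begin{lemma}\label{pc}
The spacetime is causally pseudoconvex.
\end{lemma}

\begin{proof}
Consider a causal geodesic segment with endpoints in $\{|u|,|v|,|x|\le C\}$. If $\dot u=0$, it is a piece of a $v$-line and stays in this set. Otherwise use $u\in[a,b]\subset[-C,C]$ as affine parameter, and put $R:=\max|x(u)|$. The aim is to bound $R$ in terms of $C$, so assume $R\ge2C$.

The maximum is attained at some $u_0\in(a,b)$, where $\dot x\perp x$. The energy $E=|\dot x|^2+V$ and the angular momentum $x\wedge\dot x$ are conserved. Comparing the latter at $u_0$ and at $a$ gives $R|\dot x(u_0)|\le C\sqrt E$. Hence $E\le E/4+R^2$, and so $|\dot x|\le2R$ on $[a,b]$. It follows that $[u_0-\frac14,u_0+\frac14]$ is contained in $[a,b]$, and that $|x|\ge R/2$ on this interval.

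The equation $\ddot x=-\frac12\nabla V$ gives the virial identity
$$|\dot x|^2-V=\frac d{du}(x\cdot\dot x)+P,\qquad P:=\tfrac12\,x\cdot\nabla V-V=\tfrac14m^{3/4}+\tfrac34m^{-1/4}-1.$$
One has $P\ge\frac14|x|^{3/2}-1$, and $P\ge0$ by the inequality of arithmetic and geometric means. Integrating \eqref{causal} yields
$$4C\ge2\big(v(b)-v(a)\big)\ge-4CR+\tfrac12\Big(\tfrac14(R/2)^{3/2}-1\Big).$$
Therefore $R\le R_0$ for a constant $R_0$ depending only on $C$. By \eqref{causal} the function $2v+R_0^2u$ is non-decreasing along the segment. So $v$ is bounded in terms of $C$ as well.
\end{proof}

\begin{lemma}\label{ncs}
For $p=(0,0,0)$ and $q=(\pi,-1,0)$ one has $q\in\overline{J^+_g(p)}\setminus J^+_g(p)$.
\end{lemma}

\begin{proof}
If $q\in J^+_g(p)$, the two points are joined by a timelike curve or by a null geodesic. Either can be parametrised by $u\in[0,\pi]$. Since $x(0)=x(\pi)=0$, \eqref{causal} and Wirtinger's inequality give the contradiction
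$$-2\ge\int_0^\pi\big(|\dot x|^2-|x|^2\big)\,du\ge0.$$

Now let $L>\pi$ and $x(u)=A\sin(\pi u/L)\,e$ for a unit vector $e\in\R^{n-2}$. Then
$$\int_0^L\big(|\dot x|^2-V\big)\,du\le\frac{A^2L}2\Big(\frac{\pi^2}{L^2}-1\Big)+L(1+A^2)^{3/4},$$
which is less than $-2$ for large $A$. For such $A$ there is a constant $\kappa>0$ for which the solution of $2\dot v=|\dot x|^2-V+\kappa$, $v(0)=0$, satisfies $v(L)=-1$. The resulting curve is timelike, so $(L,-1,0)\in I^+_g(p)$. Let $L\downarrow\pi$.
\end{proof}

Lemmas \ref{cc}, \ref{pc} and \ref{ncs}, together with Theorem \ref{low}, prove Theorem \ref{counter}.

\appendix
\section{Closed sets tangent to a distribution}

This appendix states the two classical theorems used in the proof of Proposition \ref{locglob}.

\begin{theorem}[Bony {\cite[Th\'eor\`eme 2.1]{Bony}}]\label{bony}
Let $F$ be a relatively closed subset of an open set $\Omega\subset\R^d$, and let $Y$ be a smooth vector field on $\Omega$. Suppose that $Y(z)\perp(z-y)$ whenever $z\in F$ lies on the boundary of an open ball in $\Omega\setminus F$ with centre $y$. Then every integral curve of $Y$ which meets $F$ is contained in $F$.
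\end{theorem}

\begin{theorem}[Chow, Rashevskii; see {\cite[Chapter 2]{Mont}}]\label{chow}
Let $D$ be a smooth distribution on a connected manifold $Z$ with $D+[D,D]=TZ$. Then any two points of $Z$ are joined by a finite concatenation of integral curves of smooth sections of $D$.
\end{theorem}

\begin{cor}\label{bonychow}
Let $Z$ and $D$ be as in Theorem \ref{chow}, and let $F\subset Z$ be closed. Suppose that $d\phi_z|_{D_z}=0$ whenever $z\in F$ and $\phi$ is smooth near $z$ with $\phi(z)=0$ and $\phi\ge0$ on $F$. Then $F=\emptyset$ or $F=Z$.
\end{cor}

\begin{proof}
In a chart apply the assumption to $\phi=|\cdot-y|^2-|z-y|^2$. By Theorem \ref{bony}, $F$ is invariant under the flow of every section of $D$. The claim follows from Theorem \ref{chow}.
\end{proof}

\end{document}
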